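# Symmetric Diblock Copolymers in Thin Films: The Exact Spectrum of Interfacial Fluctuations in Strong Stretching Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the free energy of small deformations of a stack of $n$ lamellar interfaces between hard walls. The chains are strongly stretched, but their paths, free ends and junctions are not restricted by any ansatz. A lower and an upper bound agree to second order in the deformation, so the harmonic spectrum is exact within strong stretching theory. It has a closed form for every $n$, film thickness and wavevector. We obtain the width and long wavelength cut-off of each interface, the thickness at which a stretched film buckles, and the shape of perpendicular lamellae near a selective wall. For the films simulated by Geisinger, Müller and Binder, the calculated cut-offs are 50, 50 and 77 lattice spacings. The simulations gave about 40, about 40, and the box size 96.

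## I. Introduction.

The internal interfaces of a lamellar copolymer film are never flat. Their thermal motion broadens all laterally averaged profiles, and this must be accounted for before a mean field profile is compared with experiment or simulation. For one interface between two homopolymers, capillary wave theory suffices. In a copolymer film, however, each interface carries two dense brushes, which press against their neighbors or against a wall.

Geisinger, Müller and Binder [1] compared self-consistent field (SCF) profiles of such films with Monte Carlo (MC) simulations. The two agreed after the SCF profiles had been convoluted with a Gaussian. The fluctuations were much weaker than capillary waves, and weaker near the walls than in the middle of the film. No quantitative theory of this spectrum was available, so the width of the Gaussian was fitted for each film and taken to be the same for all interfaces.

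Several approaches cover parts of the problem:

**(i)** Semenov [2] argued that chain stretching cuts off the capillary waves at about the lamellar period. This estimate does not distinguish between the interfaces of a film.

**(ii)** Waves on a single molten brush were studied by Fredrickson *et al.* [3], with all chain ends at the surface, and by Solis and Pickett [4] and Xi and Milner [5]. Ref. [5] also treats a nonuniform grafting density and a deformed substrate. These are the closest precursors of our calculation. In particular, the $1/q^2$ cost of lateral transport is known from them.

**(iii)** Smectic elasticity, with moduli from brush theory or SCF theory, describes long waves and the undulation of stretched stacks [6–8]. It requires wavelengths much larger than a layer. We shall see that in a film with a few layers the important wavelengths are comparable to the period.

**(iv)** Gaussian fluctuations around an SCF solution can be computed numerically for given parameters [9].

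**(v)** Analytical spectra of coupled interfaces exist for density functionals in which a Coulomb-like interaction replaces chain connectivity [10].

Here we solve the harmonic problem for the whole confined stack in strong stretching theory (SST) [11]. Explicit SST calculations of deformed structures usually prescribe straight or kinked paths [12], or use the parabolic potential, which gives a lower bound [13,14]. We optimize over all paths and obtain two bounds that meet. To our knowledge, this exact result, the spectrum (17), and the resulting formulas for finite films are new. We claim no priority for the individual physical mechanisms, or for the known limits that serve as checks.

Section II defines the model. Section III derives the spectrum, turns it into profiles, and compares it with the published data of Ref. [1]. Section IV summarizes the results and their limitations.

## II. Model and techniques

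We set $k_BT=1$. The incompressible melt has segment density $\rho$. Each chain has two blocks of $N/2$ segments of statistical length $b$. The film occupies $0\le z\le\Delta=2nh$ and is laterally periodic with area $\mathcal A$. In the parallel phase $L_n$ it contains $n$ sharp interfaces of tension $\sigma$,

$$
I_j:\quad z=(2j-1)h+\epsilon u_j(\mathbf x),\qquad j=1,\dots,n .
$$

The $u_j$ are arbitrary finite Fourier sums with zero mean, and $\epsilon>0$ is small. The interfaces separate the domains $\Omega_0,\dots,\Omega_n$, which are alternately $A$ and $B$. Each wall touches only one species, so the wall energy is constant and is dropped.

A chain is a pair of paths $\mathbf r_\pm(t)$, $0\le t\le1$. They start at a common junction on some $I_j$ and run in $\Omega_j$ (sign $+$) and $\Omega_{j-1}$ (sign $-$). A state of the melt is a measure $dM$ on chains, with each chain weighted by the volume of one block. Incompressibility requires

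$$
\int dM\sum_\pm\int_0^1dt\;p(\mathbf r_\pm(t))=\int d^3r\;p(\mathbf r)\quad\text{for every continuous }p . \tag{1}
$$

The SST free energy is

$$
F(\epsilon)=\sigma\sum_j|I_j|+\inf_M\frac k2\int dM\sum_\pm\int_0^1dt\,|\dot{\mathbf r}_\pm|^2,\qquad k=\frac{12\rho}{N^2b^2}. \tag{2}
$$

With $\omega=\pi/2$, the flat film has $F(0)=n\mathcal A(\sigma+k\omega^2h^3/3)$ [11]. This also follows from the bounds below at $u=0$. The bulk period is $D_b=4h_b$, with $h_b^3=3\sigma/(2k\omega^2)$. We define

$$
\sigma_0=k\omega^2h^3=\frac{3\sigma}{2}\Big(\frac h{h_b}\Big)^3,\qquad \tau=\frac{\sigma}{\sigma_0}-\frac23,\qquad \beta=\frac{\pi^2}{6}. \tag{3}
$$

Thus $\tau>0$ in a compressed film and $\tau<0$ in a stretched one.

We need three properties of the parabolic brush.

**(a)** If $d(0)=0$, then

$$
\int_0^1(\dot d^2-\omega^2d^2)\,dt\ge0 . \tag{4}
$$

This is Wirtinger's inequality. Integration by parts shows that the integral is unchanged when a multiple of $\sin\omega t$ is added to $d$.

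**(b)** Let $t$ be uniform on $[0,1]$. Let the reduced end position $\alpha\in(0,1)$ have density $g(\alpha)=\alpha/\sqrt{1-\alpha^2}$, and put $\zeta=\alpha\sin\omega t$. The joint density of $\alpha$ and $\zeta$ is $g(\alpha)/(\omega\sqrt{\alpha^2-\zeta^2})$. The substitution $\alpha^2=\sin^2\varphi+\zeta^2\cos^2\varphi$ turns it into $(2/\pi)\,d\varphi\,d\zeta$. Hence $\zeta$ is uniform on $[0,1]$, and $\varphi$ is independent of it and uniform on $[0,\pi/2]$. We write $\langle\cdot\rangle_\zeta$ for the average over $t$ and $\alpha$ at fixed $\zeta$.

**(c)** By (b), $\langle\alpha^{2i}\rangle_\zeta$ is a polynomial in $\zeta^2$ of degree exactly $i$. Every polynomial in $\zeta^2$ is therefore $\langle f\rangle_\zeta$ for some polynomial $f$ in $\alpha^2$. By the Weierstrass theorem, these functions are dense in $L^2(0,1)$. Moreover $\int gf\,d\alpha=\int\langle f\rangle_\zeta\,d\zeta$. A function of $\zeta$ with zero mean can thus be approximated with $\int gf\,d\alpha=0$.

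To describe the geometry we introduce auxiliary dividing surfaces $z=2jh+\epsilon w_j(\mathbf x)$. The $w_j$ are finite Fourier sums with zero mean, and $w_0=w_n=0$ at the walls. These surfaces split the film into $2n$ regions $V_{j\pm}$, above and below each interface. Put

$$
\eta_{j+}=w_j-u_j,\qquad \eta_{j-}=u_j-w_{j-1},\qquad m_j=\eta_{j+}-\eta_{j-}-h^2\nabla^2u_j . \tag{5}
$$

We label a point on either side of $I_j$ by its distance $d$ from $I_j$ and by the lateral position $\mathbf y$ of its foot point. For small $\epsilon$ these are smooth coordinates throughout both adjacent domains. Since the normals are orthogonal to the parallel surfaces,

$$
|\dot{\mathbf r}|^2=\dot d^2+[1+O(\epsilon)]\,|\dot{\mathbf y}|^2,\qquad d^3r=J\,d^2y\,dd,\qquad J=1\mp\epsilon d\,\nabla^2u_j+O(\epsilon^2). \tag{6}
$$

The region $V_{j\pm}$ is $0\le d\le H_{j\pm}(\mathbf y)$, where $H_{j\pm}=h+\epsilon\eta_{j\pm}+O(\epsilon^2)$. Its volume per unit $d^2y$ is

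$$
v_{j\pm}=h+\epsilon\big(\eta_{j\pm}\mp\tfrac12h^2\nabla^2u_j\big)+O(\epsilon^2),\qquad v_{j+}-v_{j-}=\epsilon m_j+O(\epsilon^2). \tag{7}
$$

So $m_j$ is the local mismatch between the volumes available to the two blocks. Because all means vanish, $\int v_{j\pm}\,d^2y=h\mathcal A$ holds exactly.

Finally, $d^2=[z-(2j-1)h-\epsilon u_j(\mathbf x)]^2\,(1-\epsilon^2|\nabla u_j(\mathbf x)|^2)+O(\epsilon^3)$. We integrate over $z$ and $\mathbf x$. The terms linear in $\epsilon$ have zero mean, and we find

$$
\begin{aligned}
F_1&\equiv\sigma\sum_j|I_j|+\frac{k\omega^2}{2}\sum_{j,\pm}\int_{V_{j\pm}}d^2\;d^3r\\
&=F(0)+\epsilon^2\sum_j\int d^2x\Big[\frac{\sigma_0\tau}{2}|\nabla u_j|^2+\frac{\sigma_0}{2h^2}\big(\eta_{j+}^2+\eta_{j-}^2\big)\Big]+O(\epsilon^3).
\end{aligned} \tag{8}
$$

## III. Results.

### A. Interfacial fluctuations

Our main result is that, for every $n$, $h$ and $u$,

$$
F(\epsilon)=F(0)+\epsilon^2\min_w\mathcal H[u,w]+o(\epsilon^2), \tag{9}
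$$

$$
\mathcal H=\sum_{j=1}^n\int d^2x\Big[\frac{\sigma_0\tau}{2}|\nabla u_j|^2+\frac{\sigma_0}{2h^2}\big(\eta_{j+}^2+\eta_{j-}^2\big)+\frac{3k}{4h}\,m_j(-\nabla^2)^{-1}m_j\Big]. \tag{10}
$$

The last term is the cost of removing the mismatch by shearing the two blocks in opposite directions. We prove Eq. (9) by two bounds. In both, $w$ is the minimizer of $\mathcal H$, which exists because $\mathcal H$ is strictly convex in each Fourier component of $w$.

#### 1. Lower bound

We use Eq. (1) with a trial pressure. Let $P_j=-(3k/2h)(-\nabla^2)^{-1}m_j$. Stationarity of $\mathcal H$ with respect to $w_j$ reads

$$
k\omega^2h\,(\eta_{j+}-\eta_{j+1,-})=P_j+P_{j+1},\qquad j=1,\dots,n-1 . \tag{11}
$$

In the coordinates attached to $I_j$, define

$$
p_{j\pm}=-\frac{k\omega^2}{2}d^2+\Phi_{j\pm}(\mathbf y)+c_0\epsilon^3,\qquad \Phi_{j\pm}=\pm\epsilon P_j+\frac{\epsilon^2}{6k}|\nabla P_j|^2 ,
$$

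where the constant $c_0$ is fixed below. Set $p=\max(p_{j+},p_{j+1,-})$ in an inner domain $\Omega_j$. In $\Omega_0$ and $\Omega_n$, set $p=p_{1-}$ and $p=p_{n+}$. This $p$ is continuous in each domain. That suffices, because Eq. (1) holds separately for the blocks of each domain.

Consider any block with its junction at $\mathbf y_0$ on $I_j$. Along the entire block $p\ge p_{j\pm}$, even if it crosses a dividing surface. By Eq. (4), the normal motion contributes a nonnegative amount to $\int(k|\dot{\mathbf r}|^2/2+p_{j\pm})\,dt$.

For the lateral motion, we use $|\mathbf y(t)-\mathbf y_0|^2\le\int|\dot{\mathbf y}|^2dt$ and the fact that the second derivatives of $\Phi$ are $O(\epsilon)$. Taylor's formula gives

$$
\int_0^1\Phi(\mathbf y(t))\,dt\ge\Phi(\mathbf y_0)+\nabla\Phi(\mathbf y_0)\cdot\int_0^1(1-t)\,\dot{\mathbf y}\,dt-O(\epsilon)\int_0^1|\dot{\mathbf y}|^2dt .
$$

We add the lateral stretching energy from Eq. (6) and complete the square in $\dot{\mathbf y}$, using $\int(1-t)^2dt=1/3$. The sum is at least

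$$
\Phi(\mathbf y_0)-\frac{|\nabla\Phi(\mathbf y_0)|^2}{6k\,[1-O(\epsilon)]}=\pm\epsilon P_j(\mathbf y_0)-O(\epsilon^3).
$$

The error is uniform over all paths, so a suitable $c_0$ absorbs it. Every block then obeys

$$
\int_0^1\Big[\frac k2|\dot{\mathbf r}_\pm|^2+p(\mathbf r_\pm)\Big]dt\ge\pm\epsilon P_j(\mathbf y_0). \tag{12}
$$

The two blocks of a chain share $\mathbf y_0$, so the right hand sides cancel. Integrating over $dM$ shows that the stretching energy of every admissible state is at least $-\int p\,d^3r$.

It remains to evaluate this integral. On the $j$th dividing surface,

$$
p_{j+}-p_{j+1,-}=\epsilon\big[P_j+P_{j+1}-k\omega^2h(\eta_{j+}-\eta_{j+1,-})\big]+O(\epsilon^2),
$$

which is $O(\epsilon^2)$ by Eq. (11). Throughout $\Omega_j$, the $z$ derivative of this difference is $-2k\omega^2h+O(\epsilon)$. Hence $p=p_{j\pm}$ in $V_{j\pm}$, except in a layer of thickness $O(\epsilon^2)$ where the two differ by $O(\epsilon^2)$. With Eq. (7),

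$$
F(\epsilon)\ge F_1+\epsilon^2\sum_j\int d^2y\Big[-P_jm_j-\frac{h}{3k}|\nabla P_j|^2\Big]-O(\epsilon^3).
$$

Inserting $P_j$ turns the sum into the last term of Eq. (10). With Eq. (8), this is the lower bound in Eq. (9).

#### 2. Upper bound

We construct a state that satisfies Eq. (1) exactly. Each region $V_{j\pm}$ is filled by the blocks attached to $I_j$. We drop the index $j$ and use the reduced height $\zeta=d/H(\mathbf y)$.

*Lateral motion.* Give the junctions the density $\bar v=(v_++v_-)/2$, which is common to both sides. For either side, with $v=v_\pm$, define

$$
a(t)=3t-\tfrac32t^2,\qquad v_t=\bar v+a(t)(v-\bar v),\qquad -\nabla^2\psi=v-\bar v .
$$

The Poisson equation is solvable because $v$ and $\bar v$ have the same integral. Following Moser [15], let $\mathbf y(t)=Y_t(\mathbf y_0)$ solve $\dot{\mathbf y}=\dot a\,\nabla\psi/v_t$. Since $\partial_tv_t+\nabla\cdot(\dot a\nabla\psi)=0$, the segments with contour label $t$ have lateral density $v_t$. Since $\int a\,dt=1$, each column receives exactly its volume $v$.

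We have $\int\dot a^2dt=3$ and $v-\bar v=\pm\epsilon m/2+O(\epsilon^2)$. The lateral stretching energy of one side is therefore

$$
\frac{3k}{2h}\int|\nabla\psi|^2d^2y+O(\epsilon^3)=\epsilon^2\,\frac{3k}{8h}\int m(-\nabla^2)^{-1}m\;d^2y+O(\epsilon^3). \tag{13}
$$

The two sides together give the last term of Eq. (10).

*Distribution of ends.* Provisionally take $\zeta(t)=\alpha\sin\omega t$. For each block, draw $\alpha$ from the density $g(\alpha)[1+\epsilon f(\mathbf y_0,\alpha)]$, where $f$ is smooth and bounded and $\int gf\,d\alpha=0$. This density is positive for small $\epsilon$. The volume deposited per $d^2y\,d\zeta$ and the volume required are, respectively,

$$
\varrho=\big\langle v_t(\mathbf y)\,[1+\epsilon f(Y_t^{-1}\mathbf y,\alpha)]\big\rangle_\zeta,\qquad \varrho^*=H\,J(\mathbf y,H\zeta).
$$

Both integrate over $\zeta$ to exactly $v(\mathbf y)$. Expanding with Eqs. (5)–(7) gives $\varrho^*-\varrho=\epsilon R+O(\epsilon^2)$ uniformly, where

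$$
R=\pm\Big[\tfrac12\big(1-\langle a\rangle_\zeta\big)\,m+\big(\tfrac12-\zeta\big)h^2\nabla^2u\Big]-h\langle f\rangle_\zeta . \tag{14}
$$

The functions $1-\langle a\rangle_\zeta$ and $\frac12-\zeta$ are bounded and have zero mean. Fix $\delta>0$. By (c), we can choose $f=m f_1(\alpha)+(\nabla^2u)f_2(\alpha)$, with polynomials $f_1$ and $f_2$, such that $\int R^2d^2y\,d\zeta\le\delta^2$.

*Exact filling.* Define the increasing map $T(\mathbf y,\cdot)$ of $[0,1]$ onto itself by $\int_0^T\varrho^*d\zeta'=\int_0^\zeta\varrho\,d\zeta'$. The final paths are

$$
d(t)=H(\mathbf y(t))\;T(\mathbf y(t),\alpha\sin\omega t).
$$

They start on the interface and fill the region with exactly unit density. The map obeys

$$
\nabla_{\mathbf y}T=O(\epsilon),\qquad \partial_\zeta T=\frac{\varrho(\mathbf y,\zeta)}{\varrho^*(\mathbf y,T)}=1-\frac{\epsilon R}{h}+O(\epsilon^2).
$$

Write $d(t)=H(\mathbf y_0)\,\alpha\sin\omega t+e(t)$, so that $e(0)=0$. Both $\dot{\mathbf y}$ and $\nabla H$ are $O(\epsilon)$, and hence $\dot e=-\epsilon R\,\alpha\omega\cos\omega t+O(\epsilon^2)$. By (a),

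$$
\int_0^1\dot d^2dt\le\omega^2\int_0^1d^2dt+\int_0^1\dot e^2dt .
$$

We multiply by $k/2$ and integrate over $dM$. By exact filling, the first term gives the stretching part of $F_1$. The second gives at most $\frac12k\omega^2\epsilon^2\int\varrho R^2d^2y\,d\zeta+O(\epsilon^3)$ for each region. Adding Eq. (13), we obtain

$$
F(\epsilon)\le F(0)+\epsilon^2\mathcal H+2nk\omega^2h\,\delta^2\epsilon^2+O(\epsilon^3).
$$

The last error depends on $\delta$. Letting first $\epsilon\to0$ and then $\delta\to0$ completes the proof of Eq. (9).

Convex brushes are known to develop zones without free ends [14]. No assumption about these zones has been made, and the two bounds show that they do not contribute at order $\epsilon^2$.

#### 3. Normal modes

From now on we absorb $\epsilon$ into $u$. Let $\theta_l=\pi l/n$ for $l=1,\dots,n$. The vectors

$$
\phi_l(j)=\sqrt{2/n}\,\sin\big[(j-\tfrac12)\theta_l\big]\quad(l<n),\qquad \phi_n(j)=(-1)^{j-1}/\sqrt n \tag{15}
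$$

are orthonormal. At lateral wavevector $\mathbf q$ we expand

$$
u_j=\sum_lU_l\,\phi_l(j),\qquad w_j=\sum_{l<n}W_l\sqrt{2/n}\,\sin j\theta_l .
$$

Write $Q=qh$, $S=\sin(\theta/2)$ and $C=\cos(\theta/2)$. Then $w_j+w_{j-1}=\sum_l2C_lW_l\phi_l(j)$, and the modes decouple. In units of $\sigma_0/2h^2$, each contributes

$$
(\tau Q^2+2S^2)|U|^2+2|W-CU|^2+\frac{\big|2C(W-CU)+(Q^2-2S^2)U\big|^2}{\beta Q^2}. \tag{16}
$$

For $l=n$ one has $C=0$ and $W=0$. Minimizing over $W$ leaves $\Gamma|U|^2$, with

$$
\boxed{\;\Gamma(\theta,Q)=\tau Q^2+2\sin^2\frac\theta2+\frac{\big(Q^2-2\sin^2\frac\theta2\big)^2}{2\cos^2\frac\theta2+\frac{\pi^2}{6}Q^2}\;} \tag{17}
$$

In the Gaussian approximation, with $\int d^2q/(2\pi)^2$ as the measure of modes, the spectrum of interface $j$ is

$$
\langle|u_j(\mathbf q)|^2\rangle=\frac{h^2}{\sigma_0}\sum_{l=1}^n\frac{\phi_l(j)^2}{\Gamma(\theta_l,qh)} . \tag{18}
$$

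This replaces the capillary wave result $1/\sigma q^2$. It has the following properties.

**(i)** Every mode has a gap, since $\Gamma\to2\tan^2(\theta/2)$ as $Q\to0$. At $\tau=0$ the minimum of $\Gamma$ is $2S^2$, and it lies at the nonzero wavevector $Q=\sqrt2\,S$. For $n=2$ and $l=1$, this is a wavelength of only $\pi D_b/2$.

**(ii)** The mode $l=n$ changes the amount of $A$ in a column, and its stiffness diverges as $4/\beta Q^2$. The variance of the $A$ volume per unit area is then $nhq^2/6k=\Delta N^2b^2q^2/144\rho$. This is $\Delta/\rho$ times the small $q$ limit of Leibler's structure factor [16], which is independent of $\chi$. It checks the coefficient $3k/4h$ in Eq. (10).

**(iii)** At $\tau=0$ and small $\theta$ and $Q$, we find $\Gamma\simeq(\theta^2+Q^4)/2$. This is smectic elasticity [6,7], with compression modulus $6\sigma/D_b$ and bending modulus $3\sigma D_b/32$.

**(iv)** For $Q\gg1$, all modes become capillary waves with tension

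$$
\sigma_\infty=\sigma_0\Big(\tau+\frac1\beta\Big)=\sigma\Big[1-\Big(1-\frac9{\pi^2}\Big)\Big(\frac h{h_b}\Big)^3\Big]. \tag{19}
$$

At the bulk period $\sigma_\infty=9\sigma/\pi^2$. Physically, this regime requires wavelengths that still exceed the unperturbed coil size. The brushes thus do not raise the tension at short wavelengths. The suppression of fluctuations comes from the gaps.

#### 4. Limit of stability

Put $\lambda^2=1+\beta\tau$ and $E=\tau C^2-(2-\beta)S^2$. Equation (17) can be written in two further ways:

$$
\Gamma=(\tau+2-\beta)Q^2-2+\frac{[2+(\beta-1)Q^2]^2}{2C^2+\beta Q^2}=\frac{\lambda^2Q^4+2EQ^2+4S^2}{2C^2+\beta Q^2}. \tag{20}
$$

The first form increases with $\theta$, so $l=1$ is the softest mode at every $q$. The second form is positive for all $Q>0$ exactly when $\lambda^2>0$ and $E+2S\lambda>0$.

Now $E+2S\lambda$ increases with $\lambda$. It is negative at $\lambda=0$ and positive at $\lambda=1$. Its zero is

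$$
\lambda_c=\frac{C^2+\beta(2-\beta)S^2}{\beta S+\sqrt{\beta^2S^2+C^4+\beta(2-\beta)S^2C^2}},\qquad \theta=\frac\pi n .
$$

A laterally infinite film $L_n$ is therefore stable against all infinitesimal waves precisely when

$$
\frac{\Delta}{nD_b/2}<\Big[1-\frac{9}{\pi^2}\big(1-\lambda_c^2\big)\Big]^{-1/3}. \tag{21}
$$

The instability sets in at $Q^2=2S/\lambda_c$. The right hand side of Eq. (21) equals $2.05$, $1.77$ and $1.41$ for $n=1$, $2$ and $4$. For large $n$ it becomes $1+\pi/2n$, the Helfrich–Hurault threshold of continuum theory [7].

### B. Profiles

#### 1. Parallel lamellae

In the Gaussian approximation, the step of the composition profile at $I_j$ is broadened by a Gaussian with its own variance $s_j^2$. As in Ref. [1], we retain wavelengths larger than a block size $B$, that is, $q<2\pi/B$. For a stable film, Eq. (18) gives

$$
s_j^2=\frac1{4\pi\sigma_0}\sum_l\phi_l(j)^2\int_0^{(2\pi h/B)^2}\frac{dX}{\Gamma(\theta_l,\sqrt X)} .
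$$

By Eq. (20), the integrand is a linear function divided by a quadratic one. We split off the logarithmic derivative of the denominator and use $\int_0^\infty dx/(x^2+2x\cos\vartheta+1)=\vartheta/\sin\vartheta$. For $B\ll2\pi h$ this yields

$$
s_j^2=\frac1{2\pi\sigma_\infty}\ln\frac{L_j}{B}+O(B^2),\qquad L_j=2\pi h\,\exp\Big[\frac12\sum_l\phi_l(j)^2\Lambda_l\Big], \tag{22}
$$

$$
\Lambda_l=\ln\frac{\lambda}{2S}+\Big(\frac{\lambda C^2}{\beta S}-\cos\vartheta\Big)\frac{\vartheta}{\sin\vartheta},\qquad \cos\vartheta=\frac{E}{2\lambda S}. \tag{23}
$$

Here $S$, $C$ and $E$ are taken at $\theta_l$, and $\vartheta$ is imaginary when $E>2\lambda S$.

Equation (22) has the form used to analyze the simulations, but the cut-off is now calculated separately for each interface. To leading order, the differences $s_i^2-s_j^2$ within one film do not depend on $B$.

We now insert the parameters of Ref. [1] at $\chi N=30$. In lattice units these are $R_e=17$ and $\sigma=0.0684$. The SCF period is $D_b\approx1.83R_e$, so $h_b=7.8$. (The SST expression in Sec. II would give $8.1$.) The two parallel films have:

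- $L_2$, with $\Delta=1.71R_e$: $\tau=0.150$ and $\Lambda_l=0.66,\ -0.30$.
- $L_4$, with $\Delta=3.24R_e$: $\tau=0.294$ and $\Lambda_l=2.46,\ 0.71,\ -0.02,\ -0.24$.

No parameter is adjusted in the following table.

| Interface | $L_j$, Eq. (22) | Cut-off reported in Ref. [1] |
|---|---|---|
| $L_2$ | 50 | about 40 |
| $L_4$, outer | 50 | about 40 |
| $L_4$, inner | 77 | box size, 96 |

The theory reproduces the observed similarity of the $L_2$ interfaces and the outer $L_4$ interfaces. It also gives the inner ones a cut-off close to the box size. The absolute values are only indicative. A block average is not a sharp cut-off in $q$, and this difference rescales all $L_j$ by a common factor. Also, the MC curves were analyzed with a larger slope parameter than $\sigma_\infty$.

That parameter was $\sigma_{\rm eff}=0.157$ for the inner interfaces, more than twice $\sigma$. Equation (18) gives these interfaces an apparent tension $1/(q^2\langle|u_j|^2\rangle)$ of $0.25$ at wavelength 96 and $0.088$ at wavelength 48. The MC value lies between the two. It can thus be understood as an average over a gapped spectrum, with no increase of the local tension.

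For the widths in the $L_4$ film, Eq. (22) gives $s_{\rm inner}^2-s_{\rm outer}^2=0.0038R_e^2$. If the outer interfaces have the width $0.099R_e$ fitted for $L_2$, the inner ones have $0.116R_e$. The single value fitted for $L_4$ was $0.12R_e$.

The common, $B$ dependent part of the width is not accounted for quantitatively. For $L_2$, Eq. (22) gives $0.14R_e$ with the homopolymer value $B=4.5$. It gives $0.12R_e$ with the value $B\approx10$ estimated in Ref. [1]. Both exceed $0.099R_e$. These wavelengths lie below the coil size, where SST does not apply.

#### 2. Perpendicular lamellae

The walls entered the proof only through $w_0=w_n=0$. For a periodic stack all $w_j$ are free, and the same steps give Eq. (17) with $\theta$ a multiple of $2\pi/n$.

This also covers perpendicular lamellae between neutral walls. A state of the film and its mirror image form a state of a periodic system of thickness $2\Delta$. Conversely, folding all paths at the walls and halving the measure turns a state of that system into a state of the film. The two free energies therefore differ by exactly a factor of two. So Eq. (17) applies to displacements proportional to $\cos(\pi iz/\Delta)$, $i=0,1,\dots$, with $q^2=q_y^2+(\pi i/\Delta)^2\neq0$.

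Now let the wall at $z=0$ favor $A$ by a small energy $\delta\sigma$ per area. This exerts line forces of alternating sign on the interfaces, which excite the mode $\theta=\pi$. For a thick film at $\tau=0$, minimizing the harmonic free energy displaces each interface toward the $B$ side by

$$
U(z)=\frac{2h\,\delta\sigma}{\pi\sigma_0}\int_0^\infty dQ\,\frac{\beta Q^2\cos(Qz/h)}{Q^4-2(2-\beta)Q^2+4}.
$$

The poles lie at $\pm\kappa_1\pm i\kappa_2$, where $\kappa_1=\sqrt{2-\pi^2/12}$ and $\kappa_2=\pi/\sqrt{12}$. Taking residues gives

$$
U(z)=\frac{2\kappa_2h}{3}\,\frac{\delta\sigma}{\sigma}\;e^{-\kappa_2z/h}\Big[\cos\frac{\kappa_1z}{h}-\frac{\kappa_2}{\kappa_1}\sin\frac{\kappa_1z}{h}\Big]. \tag{24}
$$

The interface oscillates with wavelength $1.45D_b$ and decay length $0.28D_b$, independent of all material parameters. Oscillating interfaces were seen in SCF calculations [17] and in Ref. [1], where they were related to interference between the two walls. Equation (24) shows that one wall is sufficient.

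The mirror extension of $U$ has a kink at the wall, which lies outside the smooth class of Eq. (9). Equation (24) is thus a result of the harmonic Hamiltonian and should not be used to infer the contact angle.

## IV. Summary.

We have determined the second variation of the SST free energy of a confined lamellar film, Eqs. (9) and (10), by matching bounds. Curved paths, rearrangement of the ends and migration of the junctions are all included. The spectrum (17) supplies the prediction for interacting, confined interfaces that Ref. [1] lacked. It joins the smectic and capillary regimes in a single formula. It also gives the cut-off of each interface, Eq. (22), the buckling thickness for every number of layers, Eq. (21), and the distortion of perpendicular lamellae, Eq. (24).

The result is exact for the model (2) and for smooth deformations of vanishing amplitude. We have not derived it from SCF theory at finite $\chi N$, and the thermal averages use the Gaussian approximation. The simulations at $\chi N=30$ are not deep in the strong stretching regime. Nevertheless, the calculation reproduces their pattern of cut-offs and explains their large apparent tension. The absolute width still requires one short wavelength cut-off, whose large value in the simulations remains unexplained. A direct test would be to project the measured interface positions on the modes (15) and compare their variances with $h^2/\sigma_0\Gamma$.

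## References

[1] T. Geisinger, M. Müller, and K. Binder, J. Chem. Phys. **111**, 5251 (1999); cond-mat/9906113.

[2] A. N. Semenov, Macromolecules **26**, 6617 (1993); **27**, 2732 (1994).

[3] G. H. Fredrickson, A. Ajdari, L. Leibler, and J.-P. Carton, Macromolecules **25**, 2882 (1992).

[4] F. J. Solis and G. T. Pickett, Macromolecules **28**, 4307 (1995).

[5] H.-W. Xi and S. T. Milner, Macromolecules **29**, 4772 (1996).

[6] S. T. Milner and T. A. Witten, J. Phys. (France) **49**, 1951 (1988); M. W. Matsen, J. Chem. Phys. **110**, 4658 (1999).

[7] Z.-G. Wang, J. Chem. Phys. **100**, 2298 (1994).

[8] R. Hołyst, Phys. Rev. A **44**, 3692 (1991).

[9] C. Yeung, A.-C. Shi, J. Noolandi, and R. C. Desai, Macromol. Theory Simul. **5**, 291 (1996); M. Laradji, A.-C. Shi, J. Noolandi, and R. C. Desai, Macromolecules **30**, 3242 (1997); A. Ranjan, J. Qin, and D. C. Morse, arXiv:0710.5551.

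[10] T. Ohta and D. Jasnow, cond-mat/9705246; P. N. Patrone and G. M. Gallatin, Macromolecules **45**, 9507 (2012).

[11] A. N. Semenov, Sov. Phys. JETP **61**, 733 (1985); S. T. Milner, T. A. Witten, and M. E. Cates, Macromolecules **21**, 2610 (1988).

[12] P. D. Olmsted and S. T. Milner, cond-mat/9804217. For a variational treatment of path distortions in cylindrical phases see C. B. Muratov, M. Novaga, G. Orlandi, and C. J. García-Cervera, arXiv:0812.0122.

[13] A. E. Likhtman and A. N. Semenov, Macromolecules **27**, 3103 (1994); A. Reddy, M. S. Dimitriyev, and G. M. Grason, Nat. Commun. **13**, 2629 (2022).

[14] R. C. Ball, J. F. Marko, S. T. Milner, and T. A. Witten, Macromolecules **24**, 693 (1991); M. S. Dimitriyev and G. M. Grason, arXiv:2109.13979.

[15] J. Moser, Trans. Amer. Math. Soc. **120**, 286 (1965).

[16] L. Leibler, Macromolecules **13**, 1602 (1980).

[17] G. T. Pickett and A. C. Balazs, Macromolecules **30**, 3097 (1997). For weak segregation see Y. Tsori and D. Andelman, Eur. Phys. J. E **5**, 605 (2001).
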